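\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact three-body recombination rate at a zero crossing of the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the threshold recombination rate $K_3$ of three bosons at a zero crossing of the scattering length $a$ in the zero-range two-channel model. When the effective length $L_e$ is the only two-body scale, we obtain the rate in closed form for arbitrary short-range three-body physics. For any positive background scattering length and large $L_e$, we show that $K_3$ lies between $0.783$ and $1.277$ times $216\pi^2\hbar L_e^3|\im b|/m$, where $b$ is the atom-molecule scattering length. Both constants are sharp. The exact solution also gives a log-periodic $a^2L_e^2$ law on either side of the crossing. The empirical $L_e^4$ law is recovered, with a calculated coefficient, when $b$ is resonant.
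\end{abstract}

\pacs{34.50.Cx, 21.45.-v, 67.85.-d}
\maketitle

Very few collision rates of three quantum particles are known in closed form.
The best known one belongs to identical bosons whose scattering length $a$ is tuned by a Feshbach resonance~\cite{Chin10} far above the van der Waals length $r_{\rm vdW}$.
Their recombination rate is $a^4$ times a log-periodic function, which reflects the Efimov effect~\cite{Efimov79,Braaten06}.
This function is known exactly~\cite{Macek06,Gogolin08,Mora11,Petrov12}, and it is the basis for interpreting atom loss near a resonance.

Is there a comparable law at a zero crossing, where $a=0$?
Shotan {\it et al.}~\cite{Shotan14} measured the loss rate coefficient of $^7$Li at such a point and described it by
\begin{equation}
K_3=3C\frac{\hbar}{m}L_e^4,\qquad L_e^3=V_e=-\frac{R_ea^2}{2},
\label{eq:Shotan}
\end{equation}
where $R_e$ is the effective range and $C\approx55$ was taken from the large-$a$ regime.
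Numerical calculations now reach weak interactions~\cite{Wang14,Mestrom19,Kersbergen26}, and they attribute the enhanced loss in $^7$Li to a spin-exchange process that $L_e$ does not describe~\cite{Li22}.

The closest analytic work is that of Pricoupenko and Petrov~\cite{Pricoupenko19}.
They showed that the three-body force at a narrow crossing comes from collisions of an atom with a closed-channel molecule, and found a mean-field loss rate proportional to $L_e^3$.
They also summed the atom-molecule interaction to all orders, in terms of a function of the background scattering length $a_{bg}$ that is defined by an integral equation.
For $|a_{bg}|\gg r_{\rm vdW}$, however, the three atoms pass through an Efimov region.
To our knowledge the equation has not been solved analytically in this regime.
The molecule can then also relax into the Efimov channel at short range. This process is absent from their boundary condition, and it changes the rate at leading order.

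In this Letter we include this process and solve the problem exactly for $1/a_{bg}=0$, which is precisely the two-body phase shift used in Ref.~\cite{Shotan14}.
The solution gives the rate at the crossing and near it, and shows when Eq.~(\ref{eq:Shotan}) holds.
We then derive a sharp two-sided law for $K_3$ that covers every positive $a_{bg}$.
All results refer to zero collision energy and to the zero-range model, which is appropriate for $L_e,|a_{bg}|\gg r_{\rm vdW}$.

We set $\hbar=m=1$ except in final rates. The two-channel phase shift is
\begin{equation}
k\cot\delta(k)=-\frac{1}{a_{bg}}-\frac{1}{a'-V_ek^2},
\label{eq:phase}
\end{equation}
where $a'$ is proportional to the detuning from the crossing and $1/a=1/a_{bg}+1/a'$.
Here $V_e=R^*a_{bg}^2>0$, with $R^*$ the length that measures the narrowness of the resonance~\cite{Petrov04}.
For $1/a_{bg}=0$, Eq.~(\ref{eq:phase}) reads $-\tan\delta/k=a-V_ek^2$.
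At the crossing there is then one shallow dimer, with binding energy $1/L_e^2$.

When atoms 1 and 2 approach each other, the open-channel wave function of three atoms behaves as $W({\bf y})-A({\bf y})/r_{12}$, where ${\bf y}$ points from the pair to the third atom.
The closed-channel amplitude is $\sqrt{4\pi V_e}\,\Phi({\bf y})$, with $\Phi=W-A/a_{bg}$.
We normalize the incident wave to unity and call $J$ the total recombination flux.
In a thermal gas, with $\dot n=-K_3n^3$,
\begin{equation}
K_3=3\frac{\hbar}{m}J=-6\frac{\hbar}{m}\im D,
\label{eq:K3}
\end{equation}
where $D$ is the scattering hypervolume~\cite{Tan08,Zhu17}. The rate in a condensate is $3!$ times smaller.

First, we describe the region where all three atoms are close together.
It is reached through two channels.
One contains an atom and a closed-channel molecule,
\begin{equation}
\Phi(y\to0)\simeq\frac{M-N/y}{M_0},\qquad M_0=6\pi\sqrt{V_e}.
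\label{eq:MN}
\end{equation}
The other is the Efimov channel. At large momentum $p$ conjugate to $y$, and with $\kappa=\sqrt3p/2$,
\begin{equation}
A(p)\simeq\frac{\cal N}{\kappa^2}\left[I\left(\frac{2\kappa}{\kappa_*}\right)^{is_0}+O\left(\frac{2\kappa}{\kappa_*}\right)^{-is_0}\right],
\label{eq:IO}
\end{equation}
where $s_0=1.00624$.
The amplitudes $I$ and $O$ belong to inward and outward waves.
The constant ${\cal N}$ is chosen in Appendix~\ref{app:eq} so that the flux absorbed at short range is
\begin{equation}
J_s=|I|^2-|O|^2-2\,\im(NM^*)\geq0.
\label{eq:Js}
\end{equation}
The general linear boundary condition that obeys reciprocity is
\begin{equation}
O=-\epsilon I+\lambda M,\qquad N=bM+i\lambda I.
\label{eq:short}
\end{equation}
The phase of $\epsilon=e^{-2\eta}$ has been absorbed in $\kappa_*$, so $\kappa_*$ and $\eta$ are the usual three-body and inelasticity parameters~\cite{Braaten06,Gogolin08}.
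The complex length $b$ is the atom-molecule scattering length when no Efimov wave returns, and $\lambda$ couples the two channels.
We assume nothing about these parameters beyond $J_s\geq0$, which implies $\eta\geq0$ and $|\lambda|^2\leq-2\,\im b$.
The boundary condition of Ref.~\cite{Pricoupenko19} corresponds to $\lambda=0$.

Next, we turn to the motion at distances of order $L_e$. At $a=0$ it supplies two more linear relations,
\begin{equation}
I=rO+tN,\qquad M=M_0+itO+gN,
\label{eq:long}
\end{equation}
and the hypervolume is $D=M_0N$.
This division into short and long distances follows the idea of Efimov's radial law~\cite{Efimov79}.
Solving Eqs.~(\ref{eq:short}) and (\ref{eq:long}), with $\Delta=1+\epsilon r$, gives
\begin{gather}
D=\frac{36\pi^2V_e\,\tilde b}{(1-i\lambda t/\Delta)^2-\tilde g\tilde b},
\label{eq:D}\\
\tilde b=b+\frac{i\lambda^2r}{\Delta},\qquad \tilde g=g-\frac{i\epsilon t^2}{\Delta}.
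\label{eq:tilde}
\end{gather}

The three-body problem thus consists in finding $r$, $t$ and $g$.
For $1/a_{bg}=0$ we obtain in Appendix~\ref{app:sol}
\begin{equation}
\begin{split}
r&=q\,e^{i(2\theta-2\chi+\pi/3)},\qquad g=\frac{\gamma}{L_e}e^{-2i\chi},\\
t&=-\left[\frac{\sqrt3\,\gamma(1-q^2)}{QL_e}\right]^{1/2}e^{i(\theta-\chi)},
\end{split}
\label{eq:rtg}
\end{equation}
where
\begin{equation}
\begin{split}
q&=e^{-2\pi s_0/3}\approx0.1215,\\
Q&=1+q+1/q\approx9.349,\\
\chi&=\arctan[\sqrt3\,q/(2+q)]\approx0.0989,\\
\theta&=s_0\ln(\kappa_*L_e/2)+\varphi.
\end{split}
\label{eq:const}
\end{equation}
The numbers $\gamma\approx1.031$ and $\varphi\approx1.845$ are given explicitly in Eq.~(\ref{eq:gammaphi}).
The part of $J$ that ends in the shallow dimer is
\begin{equation}
J_d=\left|\sqrt{1-q^2}\,e^{i\theta}O+\big(\sqrt3\,\gamma q/L_e\big)^{1/2}N\right|^2,
\label{eq:Jd}
\end{equation}
and the remainder, $J_s$, ends in deep dimers.

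Equations~(\ref{eq:D})--(\ref{eq:Jd}) are the complete solution at the crossing.
They show that the phase shift alone does not restrict $K_3$ at all.
The rate vanishes for $b=\lambda=0$, as already seen in Ref.~\cite{Pricoupenko19}.
For $\lambda=\eta=0$ and $\theta=\pi/2$ one has $\tilde g=\gamma/L_e$, and the rate is unbounded as the complex length $b$ approaches $L_e/\gamma$.
Simple laws emerge, nevertheless, in three regimes.

The first is the generic one, in which $|b|\sim r_{\rm vdW}\ll L_e$.
At fixed $L_e/a_{bg}$, dimensional analysis gives $|t|\propto L_e^{-1/2}$ and $g\propto L_e^{-1}$.
Equation~(\ref{eq:D}) then reduces to $D=36\pi^2V_e\tilde b$, with relative corrections of order $(r_{\rm vdW}/L_e)^{1/2}$.
We find that, for every $1/a_{bg}\geq0$,
\begin{gather}
K_3=216\pi^2\frac{\hbar}{m}L_e^3\,|\im b|\,f,
\label{eq:law}\\
\tanh\frac{\pi s_0}{3}\leq f\leq\coth\frac{\pi s_0}{3},
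\label{eq:bound}
\end{gather}
that is, $0.783\leq f\leq1.277$, whatever the values of $\kappa_*$, $\eta$ and $\lambda$.

The proof has two steps.
Appendix~\ref{app:bound} shows that $|r|\leq q$ whenever $1/a_{bg}\geq0$.
Now regard $r$ in Eq.~(\ref{eq:tilde}) as a free variable in the unit disk.
Putting $I=rO$ and $M=1$ in Eq.~(\ref{eq:short}) gives $N=\tilde b(r)$, and Eq.~(\ref{eq:Js}) becomes $-2\,\im\tilde b\geq(1-|r|^2)|O|^2$.
Thus $-\im\tilde b(r)$ is a nonnegative harmonic function in the disk, equal to $|\im b|$ at the center.
By Harnack's inequality it lies between $(1-|r|)/(1+|r|)$ and $(1+|r|)/(1-|r|)$ times its central value.
Since $(1-q)/(1+q)=\tanh(\pi s_0/3)$, Eq.~(\ref{eq:bound}) follows.

Neither constant can be improved.
Take $1/a_{bg}=0$ and no deep dimers, so that $\eta=0$, $\lambda$ is real and $\im b=-\lambda^2/2$.
Then $f=(1-q^2)/|1+r|^2$, which reaches both limits as $\theta$ varies.
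In general $f$ is periodic in $\ln(\kappa_*L_e)$ at fixed $L_e/a_{bg}$, and its average over a period is $1$ by the mean value property.
The mean-field rate of Ref.~\cite{Pricoupenko19}, which is $f=1$, is therefore the exact logarithmic average, even for a resonant background.
The oscillation around it does not die out as $L_e$ grows.

The second regime lies on either side of the crossing, where $\sqrt{L_e|b|}\ll|a|\ll L_e$.
Here $b$ and $\lambda$ drop out.
For $1/a_{bg}=0$ and to leading order in $a/L_e$, Appendix~\ref{app:near} gives
\begin{align}
K_3&=3C_2\frac{\hbar}{m}a^2L_e^2,\label{eq:a2}\\
C_2&=\frac{576\sqrt3\,\pi^2\gamma q\,e^{-2\eta}}{|1+e^{-2\eta}r|^2}\nonumber\\
&\quad\times\left[\cos^2\theta+\sinh^2\eta+\frac{1-q^2}{2qQ}\sinh2\eta\right].
\label{eq:C2}
\end{align}
The last term in the bracket describes deep dimers, and the other two the shallow one.
This is the counterpart of the $a^4$ law at a zero crossing, and it contains the same two three-body parameters.
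The maximum of $C_2$ is $576\sqrt3\,\pi^2\gamma/Q\approx1.09\times10^3$.
For $\eta=0$ the coefficient has interference zeros at $\kappa_*L_e\approx1.52\,e^{j\pi/s_0}$, with integer $j$.
Away from these zeros the loss has a deep minimum near the crossing, with a floor of the order of Eq.~(\ref{eq:law}), whereas Eq.~(\ref{eq:Shotan}) is flat there.

The third regime is an atom-molecule resonance, $|b|\to\infty$ at $a=0$.
Equation~(\ref{eq:D}) becomes $D=-36\pi^2V_e/\tilde g$. This is the law~(\ref{eq:Shotan}), with the log-periodic coefficient
\begin{equation}
C=72\pi^2\,\im\frac{1}{\tilde gL_e}\leq\frac{144\sqrt3\,\pi^2}{\gamma Q}\approx255
\label{eq:C}
\end{equation}
for $1/a_{bg}=0$. The upper limit is attained (Appendix~\ref{app:near}).

Finally, we comment on experiments.
Equating Eq.~(\ref{eq:law}) to the $^7$Li result gives $f|\im b|=CL_e/(72\pi^2)\approx0.08L_e$.
This is about ten Bohr radii $a_0$, or a third of $r_{\rm vdW}$, so a natural value of $b$ accounts for the size of the measured rate.
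The comparison is only qualitative, since $L_e$ is just a few times $r_{\rm vdW}$ there and spin exchange matters~\cite{Li22}.
Cesium is a better candidate.
Its narrow resonances near $48$~G and $53.5$~G have $a_{bg}\approx10^3a_0$, and the parameters listed in Ref.~\cite{Chin10} give $L_e\approx5\times10^2a_0$ and $2\times10^3a_0$, against $r_{\rm vdW}\approx10^2a_0$.

In conclusion, the threshold three-boson problem with the phase shift $-\tan\delta/k=a-V_ek^2$ is exactly solvable at $a=0$.
For large $L_e$ the generic loss rate at the crossing scales as $L_e^3$.
For any positive background it is fixed to within $28\%$ by $V_e$ and a single short-range length.
We have no such bound for negative $a_{bg}$, where Efimov resonances can occur, and no closed form for $r$, $t$ and $g$ at finite $a_{bg}$.

Note that Ref.~\cite{Zinner11} found no Efimov attraction at a zero crossing for hyperradii much larger than $a_{bg}$.
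This agrees with our results, whose log-periodicity comes from distances smaller than both $L_e$ and $|a_{bg}|$.

\appendix

\section{Integral equation and probability fluxes}
\label{app:eq}

The open-channel wave function is $1$ plus one term for each pair.
In momentum space this term is $-4\pi A(p)/(k^2+\kappa^2)$, where ${\bf k}$ is the relative momentum of the pair.
The regular part at $r_{12}\to0$ has the Skorniakov--Ter-Martirosian form~\cite{STM57,Petrov12}
\begin{equation}
W=(2\pi)^3\delta({\bf p})+\kappa A-\frac{1}{\pi^2}\int\frac{A(p')\,d^3p'}{p^2+p'^2+{\bf p}\cdot{\bf p}'}.
\label{eq:STM}
\end{equation}
The pair has energy $-\kappa^2$, so Eq.~(\ref{eq:phase}) requires $A=(a'-\frac34V_e\nabla_y^2)\Phi$ for $y\neq0$.
Allowing for the singularity in Eq.~(\ref{eq:MN}), we have
\begin{equation}
A(p)=(a'+V_e\kappa^2)\Phi(p)+S,\qquad S=\frac{M_0N}{12\pi}.
\label{eq:mol}
\end{equation}
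At the crossing these equations are equivalent to those of Ref.~\cite{Pricoupenko19}, and $\Phi=(2\pi)^3\delta({\bf p})+(A-S)/(V_e\kappa^2)$.
With $x=\kappa L_e$, $u=x^2A$ and $\alpha=L_e/a_{bg}$, they reduce to
\begin{gather}
\hat\Lambda u\equiv u-\hat Ku=\left(\frac{\alpha}{x}+\frac{1}{x^3}\right)u-\frac Sx,
\label{eq:u}\\
\hat Ku=\frac{4}{\sqrt3\,\pi}\int_0^\infty\frac{dx'}{x'}\,u(x')\ln\frac{x^2+xx'+x'^2}{x^2-xx'+x'^2}.\nonumber
\end{gather}
We seek solutions that are bounded at $x\to0$ and $x\to\infty$.
At the dimer momentum $x_d$, where $\alpha/x_d+1/x_d^3=1$, only an outgoing pole $R/(x-x_d-i0)$ is allowed.

Equation~(\ref{eq:u}) gives $u=Sx^2+O(x^4)$ at small $x$, so $A(0)=S$.
The scattered wave at small momenta is $-D/(k^2+\kappa^2)$~\cite{Tan08}. Adding the three pairs gives $D=12\pi S=M_0N$.

Define the Mellin transform $U(s)=\int_0^\infty x^{-s-1}u\,dx$ for $0<\re s<2$.
The regular part of $\Phi$ at $y=0$ is then
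\begin{equation}
\frac{M}{M_0}=1+\int\frac{d^3p}{(2\pi)^3}\frac{A}{V_e\kappa^2}=1+\frac{4\,U(1)}{3\sqrt3\,\pi^2L_e^4}.
\label{eq:M}
\end{equation}
For $|\re s|<1$ the operator $\hat\Lambda$ multiplies $x^s$ by
\begin{equation}
\Lambda(s)=1-\frac{8}{\sqrt3}\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}.
\end{equation}
The function $\ell(\tau)=\Lambda(i\tau)$ is real and even. It vanishes only at $\tau=\pm s_0$, and $\ell'\equiv\ell'(s_0)>0$~\cite{Gogolin08}.
Accordingly, $u\simeq c_+x^{is_0}+c_-x^{-is_0}$ at large $x$.

We need one identity. For any $u$ with this behavior at infinity, of order $x^2$ at the origin, and without a pole,
\begin{equation}
\im\int_0^\infty u^*\hat\Lambda u\,\frac{dx}{x}=-\frac{\ell'}{2}\left(|c_+|^2-|c_-|^2\right).
\label{eq:flux}
\end{equation}
Indeed, by Parseval's formula the integral equals $\int\frac{d\tau}{2\pi}U(0^++i\tau)^*\,\ell(\tau)U(i\tau)$, where $U\simeq c_\pm/(s\mp is_0)$ near $\pm is_0$.
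The principal value is real.
The terms $\pi c_\pm^*\delta(\tau\mp s_0)$ multiply $\ell U=\mp i\ell'c_\pm$, which gives Eq.~(\ref{eq:flux}).

The flux in the Efimov channel depends only on $c_\pm$, so we may evaluate it on such a function, with no incident wave.
All the probability fed into the open channel by the three pairs, $24\pi\,\im\int W^*A\,d^3y$, then flows to the origin.
By Eq.~(\ref{eq:flux}) it equals $16\ell'(|c_+|^2-|c_-|^2)/(\sqrt3\,\pi L_e^4)$.
This is $|I|^2-|O|^2$ if ${\cal N}^2=\sqrt3\,\pi/(16\ell')$, since Eq.~(\ref{eq:IO}) means
\begin{equation}
I=\frac{c_+(\kappa_*L_e/2)^{is_0}}{{\cal N}L_e^2},\qquad O=\frac{c_-(\kappa_*L_e/2)^{-is_0}}{{\cal N}L_e^2}.
\label{eq:Ic}
\end{equation}
In the closed channel the reduced mass is $2/3$.
The inward flux for three pairs is $-3(4\pi V_e)\,6\pi\,\im(NM^*)/M_0^2=-2\,\im(NM^*)$. This completes Eq.~(\ref{eq:Js}).

\section{Solution for a resonant background}
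\label{app:sol}

Let $\alpha=0$.
Since $u=Sx^2+O(x^4)$, the transform $U$ continues to $0<\re s<4$ with a single pole, $U\simeq S/(2-s)$.
Equation~(\ref{eq:u}) becomes
\begin{equation}
U(s+3)=\Lambda(s)U(s),\qquad0<\re s<1.
\label{eq:diff}
\end{equation}
The outgoing pole at $x_d=1$ means that $U\to0$ for $\im s\to+\infty$ and $U\to2\pi iR$ for $\im s\to-\infty$.
Reduction to a difference equation is the method of Refs.~\cite{Macek06,Gogolin08,Mora11}, where the step is $1$.
The step $3$ leaves room for the atom-molecule channel.

Write $\Lambda(s)=\Lambda_0(s)(s^2+s_0^2)/(s^2-1)$.
Then $h(\tau)=\ln\Lambda_0(i\tau)$ is real, even and of order $\tau^{-2}$ at infinity.
For $0<\re s<3$ define
\begin{align}
E(s)&=\exp\left[\frac16\int_{-\infty}^\infty h(\tau)\cot\frac{\pi(i\tau-s)}{3}\,d\tau\right],\\
G(s)&=\frac{\Gamma\big(\frac{s+is_0}{3}\big)\Gamma\big(\frac{s-is_0}{3}\big)}{\Gamma\big(\frac{s+1}{3}\big)\Gamma\big(\frac{s-1}{3}\big)}\,E(s).
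\end{align}
The Plemelj formula gives $E(3+i\tau)=\Lambda_0(i\tau)E(i\tau)$.
Hence $G$ continues across the edges of the strip and obeys Eq.~(\ref{eq:diff}).
For small $\sigma>0$ it is analytic in $\sigma\leq\re s\leq3+\sigma$, its only zero there is a simple one at $s=1$, and $|G|\to1$ as $\im s\to\pm\infty$.

Because $h$ is even, $E(s)E(3-s)=1$. The reflection formula for $\Gamma$ then gives
\begin{equation}
G(s)G(3-s)=\frac{\sin\frac{\pi(s+1)}{3}\,\sin\frac{\pi(s-1)}{3}}{\sin\frac{\pi(s+is_0)}{3}\,\sin\frac{\pi(s-is_0)}{3}}.
\end{equation}
Let $Z$ be the residue of $G$ at $is_0$. The residue at $-is_0$ is $Z^*$, and Eq.~(\ref{eq:diff}) gives $G(3-is_0)=i\ell'Z^*$.
The limits $s\to1$ and $s\to is_0$ yield
\begin{equation}
G'(1)G(2)=\frac{2\pi}{\sqrt3\,Q},\qquad|Z|^2=\frac{3qQ}{2\pi\ell'(1-q^2)}.
\label{eq:Z}
\end{equation}
Only two nonelementary constants remain:
\begin{equation}
\gamma=\frac{8}{3Q\,G(2)^2},\quad
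\varphi=\arg Z=\arg\frac{\Gamma\big(\frac{2is_0}{3}\big)E(is_0)}{\Gamma\big(\frac{is_0+1}{3}\big)\Gamma\big(\frac{is_0-1}{3}\big)}.
\label{eq:gammaphi}
\end{equation}
They involve the integrals
\begin{align*}
\ln E(2)&=\frac{\sqrt3}{6}\int_{-\infty}^\infty\frac{h(\tau)\,d\tau}{1+2\cosh(2\pi\tau/3)},\\
\arg E(is_0)&=\int_0^\infty\frac{h(s_0-\tau)-h(s_0+\tau)}{6\tanh(\pi\tau/3)}\,d\tau.
\end{align*}
The trapezoidal rule with step $1/2$, which can be done by hand, gives $0.0528$ and $0.123$.
Thus $G(2)\approx0.526$, $\gamma\approx1.031$ and $\varphi\approx1.845$.

The ratio $P=U/G$ has period $3$. In one period it has at most simple poles at $s=1$ and $s=2$.
It is bounded for $\im s\to-\infty$ and vanishes for $\im s\to+\infty$.
By Liouville's theorem,
\begin{equation}
P(s)=\sum_{j=1,2}P_j\left[\cot\frac{\pi(s-j)}{3}+i\right].
\label{eq:P}
\end{equation}
Conversely, for any $P_1$ and $P_2$ the integral $u=\int x^sGP\,ds/(2\pi i)$ along $\re s=\sigma$ converges just below the real $x$ axis.
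Shifting the contour by $3$ crosses only the pole at $s=2$ and reproduces Eq.~(\ref{eq:u}).
We have therefore found all outgoing solutions.

The quantities of Appendix~\ref{app:eq} can now be read off:
\begin{gather*}
S=-\frac3\pi G(2)P_2,\qquad U(1)=\frac3\pi G'(1)P_1,\\
c_+=ZP(is_0),\qquad c_-=Z^*P(-is_0),
\end{gather*}
and $|R|=|P_1+P_2|/\pi$. Here
\begin{equation*}
P(\pm is_0)=\frac{2i}{Q}\left[P_1(q^{\pm1}+e^{i\pi/3})+P_2(q^{\pm1}+e^{-i\pi/3})\right],
\end{equation*}
and the definition of $\chi$ implies
\begin{equation}
\begin{split}
q^{-1}+e^{i\pi/3}&=\sqrt{Q/q}\;e^{i\chi},\\
q+e^{i\pi/3}&=\sqrt{Qq}\;e^{i(\pi/3-\chi)}.
\end{split}
\label{eq:chi}
\end{equation}

The pole produces the wave $A(y)=Rp_d^2e^{ip_dy}/(2\pi y)$, with $p_d=2/(\sqrt3L_e)$ and velocity $3p_d/2$.
A dimer of amplitude $A$ has norm $2\pi L_e|A|^2$ in the open channel and $4\pi L_e|A|^2$ in the closed one.
Summing over the three pairs gives $J_d=27L_ep_d^5|R|^2=32\sqrt3\,|R|^2/L_e^4$.

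In terms of $X_j=i(32\sqrt3)^{1/2}P_j/(\pi L_e^2)$, Eqs.~(\ref{eq:mol}), (\ref{eq:M}), (\ref{eq:Ic}) and (\ref{eq:Z}) give
\begin{equation}
\begin{split}
I&=\frac{q\,e^{i\theta}}{\sqrt{1-q^2}}\left[X_1e^{i(\pi/3-\chi)}+X_2e^{-i(\pi/3-\chi)}\right],\\
O&=\frac{e^{-i\theta}}{\sqrt{1-q^2}}\left[X_1e^{i\chi}+X_2e^{-i\chi}\right],\\
M&=M_0-i\big[\sqrt3\,\gamma/(QL_e)\big]^{1/2}X_1,\\
N&=i\big[\sqrt3\,L_e/(Q\gamma)\big]^{1/2}X_2,\\
J_d&=|X_1+X_2|^2.
\end{split}
\label{eq:X}
\end{equation}
We eliminate $X_1$ and $X_2$ in favor of $O$ and $N$, using $\sin(\pi/3-2\chi)=\sqrt3(1-q^2)/(2qQ)$ and $\sin^2\chi=3q/(4Q)$.
The result is Eqs.~(\ref{eq:long}), (\ref{eq:rtg}) and (\ref{eq:Jd}).

Conservation of probability provides an independent check of these coefficients. Equation~(\ref{eq:X}) gives
\begin{align}
J_d+|I|^2-|O|^2&=\frac{2\sqrt3}{Q}\im(X_1X_2^*)\nonumber\\
&=2\,\im[N(M-M_0)^*],
\label{eq:unitarity}
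\end{align}
which is $J_d+J_s=-2\,\im D$, as it must be.

\section{Bound on the reflection amplitude}
\label{app:bound}

Let $\alpha\geq0$ and $S=0$, so that $|r|=|c_+/c_-|$.
The kernel of $\hat K$ is analytic for $|\arg(x/x')|<\pi/3$.
In the sector $-\pi/3<\arg x<0$ we also have $\im(\alpha/x+x^{-3})>0$.
Therefore $u=\hat Ku/(1-\alpha/x-x^{-3})$ continues analytically into this sector, with the same asymptotic forms at $0$ and $\infty$.
The outgoing pole lies above the integration contour, so the contour can be rotated to the ray $x=ve^{-i\zeta}$, $v>0$, for any $0<\zeta<\pi/3$.

The operator $\hat\Lambda$ is unchanged by the rotation.
As a function of $v$, the solution has no pole, and its asymptotic coefficients are $c_\pm e^{\pm s_0\zeta}$.
Equations~(\ref{eq:u}) and (\ref{eq:flux}) give
\begin{multline}
\frac{\ell'}{2}\left(|c_-|^2e^{-2s_0\zeta}-|c_+|^2e^{2s_0\zeta}\right)\\
=\int_0^\infty\left(\frac{\alpha\sin\zeta}{v}+\frac{\sin3\zeta}{v^3}\right)|u|^2\frac{dv}{v}\geq0.
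\label{eq:rot}
\end{multline}
Hence $|r|\leq e^{-2s_0\zeta}$, and the limit $\zeta\to\pi/3$ gives $|r|\leq q$.
By Eq.~(\ref{eq:rtg}), equality holds at $\alpha=0$.

The same identity shows that the coefficients in Eq.~(\ref{eq:long}) are finite for all $\alpha\geq0$.
On the ray, Eq.~(\ref{eq:u}) is a Wiener--Hopf equation in $\ln v$ with symbol $\Lambda$, up to a compact term.
On functions that decay as $v^{-\sigma}$ its index is $-1$, as given by the winding of $\Lambda$ along $\re s=-\sigma$~\cite{Krein58}.
The index becomes zero once $c_+$ is left free.
By Eq.~(\ref{eq:rot}), $c_-=S=0$ implies $u=0$, so there is exactly one solution for each $O$ and $N$.
The relation between the two off-diagonal coefficients in Eq.~(\ref{eq:long}) expresses reciprocity and is not needed for Eq.~(\ref{eq:law}).

\section{Vicinity of the crossing and maximal rates}
\label{app:near}

Let $1/a_{bg}=0$ and $a\neq0$.
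Write $\Phi=(2\pi)^3\delta({\bf p})+\Phi'$ and $A=a(2\pi)^3\delta({\bf p})+A'$.
The delta function in $A$ adds $-6\pi a/\kappa^2$ to Eq.~(\ref{eq:STM}).
In coordinate space this is $-2a/y$, which does not contribute to $M$.
Equation~(\ref{eq:mol}) for $A'$ then differs from the one at the crossing in two ways.
The constant $S$ is replaced by $S-6\pi aV_e$, and there is an extra source $a\Phi'$.

The extra source changes the outgoing amplitudes through $a\int\Phi'\Phi_h\,d^3p$, where $\Phi_h$ is a solution at $a=0$ with no incident three-atom wave.
The integral converges, because $\Phi'=O(p^{-2})$ at both ends, while $\Phi_h$ is finite at $p=0$ and $O(p^{-2})$ at infinity.
It is thus a correction of relative order $a/L_e$.
To leading order, Eqs.~(\ref{eq:long}), (\ref{eq:Jd}) and (\ref{eq:X}) hold with $N$ replaced by
\begin{equation}
\tilde N=N-2aM_0,
\end{equation}
while Eqs.~(\ref{eq:Js}) and (\ref{eq:short}) are unchanged.

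For $a^2\gg L_e|b|$ we may set $b=\lambda=0$, since $|\lambda|^2\leq2|b|$.
Then $|\tilde N|^2=144\pi^2V_ea^2$, $I=t\tilde N/\Delta$ and $O=-\epsilon I$.
Equation~(\ref{eq:chi}) implies $1-qe^{i(\pi/3-2\chi)}=(1-q^2)e^{-i\chi}/\sqrt{qQ}$, and we obtain
\begin{equation}
\begin{split}
J_d&=\frac{\sqrt3\,\gamma q}{L_e}\,\frac{|1+\epsilon e^{2i\theta}|^2}{|\Delta|^2}\,|\tilde N|^2,\\
J_s&=\frac{(1-\epsilon^2)|t|^2}{|\Delta|^2}\,|\tilde N|^2.
\end{split}
\end{equation}
Their sum gives Eqs.~(\ref{eq:a2}) and (\ref{eq:C2}).

It remains to find the largest values of $C_2$ and $C$.
In these two regimes $N=0$ and $M=0$, respectively, so $J=J_d+|I|^2-|O|^2\geq J_d$.
The first line of Eq.~(\ref{eq:unitarity}) gives, for either $j$,
\begin{equation}
J\leq\frac{2\sqrt3}{Q}|X_j|\,|X_1+X_2|\leq\frac{2\sqrt3}{Q}|X_j|\sqrt J .
\end{equation}
Hence $J\leq12|X_j|^2/Q^2$.
Equality holds when $X_1+X_2$ has modulus $2\sqrt3|X_j|/Q$ and is in quadrature with $X_j$.
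Then $|I|=|O|$, which is realized for $\eta=0$ and a suitable $\theta$.
Near the crossing $|X_2|^2=48\sqrt3\,\pi^2Q\gamma\,a^2L_e^2$, which gives the stated maximum of $C_2$.
At the atom-molecule resonance $|X_1|^2=12\sqrt3\,\pi^2QL_e^4/\gamma$, which gives Eq.~(\ref{eq:C}).

\end{document}
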